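# Non-perturbative Limits on Magnetic Monopole Signatures in Continuous Gravitational Waves from Single Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwinger production of milli-magnetic monopoles has been proposed to drain the field of a magnetar and to leave large, possibly abrupt, features in its continuous gravitational waves. This proposal, like the standard magnetar limit on the monopole charge, uses a production rate that omits the back-reaction of the dark gauge field. We include that back-reaction to all orders. For a lattice-regulated quantum dark sector with kinetic mixing $\chi$, we prove that a static magnetic field can give up at most a fraction $4\chi^2$ of its energy, and we extend the bound to arbitrary time-dependent fields. The bounds hold for all masses, couplings, temperatures and field strengths, uniformly in the cutoff and volume. We then bound the whole waveform of the magnetar model in which the signature was proposed. At its benchmark charge, and for dark magnetic coupling $g_D\ge1$, the amplitude changes by less than five parts in $10^{11}$ over a century. The predicted imprint is therefore absent, and field survival does not imply the magnetar limit in this model.

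## 1 Introduction

A neutron star deformed by its own magnetic field [1] radiates long-lived gravitational waves (GWs) when the magnetic and spin axes are misaligned [2]. The signal tracks the field and the spin, so it could reveal new particles that take energy from either.

Milli-magnetic monopoles (MMMs) are one candidate. They arise when a massive dark photon mixes kinetically with ours [3] and the dark sector contains monopoles [4–6]. Hook and Huang [5] argued that pair production [7] would discharge a magnetar unless the MMM charge, in units of $g=4\pi/e$, obeys $\xi\lesssim10^{-18}$. This limit remains in use [8,9].

Pavan Chandra, Korwar and Thalapillil [10] applied the mechanism to young magnetars. For $\xi=10^{-19}$ and masses $m=15$–$25$ meV they found large departures of the GW amplitude within decades. They also conjectured abrupt features when the star cools through $T_C=\xi gB/2m$. They could not test this, because the available thermal rates fail for $\xi gB/m^2\gg2\pi$.

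These calculations evaluate the rate in an undisturbed dark sector and apply it for years or millennia. But each pair leaves a dark flux tube behind, and the tubes change the force on later pairs. Related effects have been noticed. Ref. [5] mentions possible symmetry restoration in the star. Refs. [11] show that the flux apparently emitted by an MMM is supplied through its string. Dark vortices are studied in [12], and screening by ordinary monopoles in [13]. To our knowledge, no published treatment controls the back-reacted production in a star.

We do so here without computing a rate. We prove a diamagnetic inequality for the interacting dark sector and turn it into a bound on real-time evolution. This settles the question raised in [10], in the negative, including in the strong-field regime left open there.

In Sec. 2 we recall the stellar model. In Sec. 3 we define the dark sector and bound its response. In Sec. 4 we derive the limits on the waveform, and in Sec. 5 we summarise and list what is not covered.

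## 2 Gravitational waves from a magnetised neutron star

We set $\hbar=c=k_B=1$ and use Heaviside–Lorentz fields. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$.

We adopt the model of [10]. The star has radius $R$ and moment of inertia $I=\frac25MR^2$. Its field is uniform inside and dipolar outside, with the magnetic axis perpendicular to the spin:

$$\mathbf B(t)=B(t)\,\mathbf u_{\phi(t)},\qquad \dot\phi=\Omega,\qquad E_B=\tfrac12\|\mathbf B\|^2. \tag{2.1}$$

Here $\mathbf u_\phi$ is the fixed field pattern turned through the angle $\phi$. It is linear in the direction of the magnetic axis, so $\|\partial_\phi\mathbf u\|=\|\mathbf u\|$. In Gaussian units $E_B=B^2R^3/4$.

The ellipticity is proportional to $B^2$. The wave therefore has phase $2\phi$ and amplitude

$$h_0\propto B^2\Omega^2. \tag{2.2}$$

Hats denote the evolution without MMMs. Once the dynamo has stopped,

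$$\dot{\hat B}=-\gamma(\hat B)\hat B,\qquad \dot{\hat\Omega}=-c_1\hat B^2\hat\Omega^3-c_2\hat B^4\hat\Omega^5, \tag{2.3}$$

where $\gamma(B)=\tau_{\rm ohm}^{-1}+B/(B_0\tau_{\rm hall})$ and $B_0=B(0)$. We write $\gamma_0=\gamma(B_0)$ and $E_0=E_B(0)$. The $c_2$ term is GW braking. The $c_1$ term comes from the dipole torque

$$\mathcal N_{\rm dip}=Ic_1B^2\Omega^3=\tfrac23E_B(\Omega R)^3. \tag{2.4}$$

## 3 Milli-magnetic monopoles and non-perturbative back-reaction

### 3.1 The dark sector

The gauge Lagrangian of [5,10] is

$$-\tfrac14F^2-\tfrac14F_D^2+\tfrac\chi2FF_D=-\tfrac{1-\chi^2}{4}F^2-\tfrac14(F_D-\chi F)^2. \tag{3.1}$$

We take $\chi>0$. Ordinary charges couple to $F$, which obeys the Bianchi identity. A dark Higgs field gives the dark photon its mass, and the monopoles carry dark flux $g_D$.

We treat the macroscopic field $F=(\mathbf B,\mathbf E)$ classically and quantise the entire dark sector. The momentum conjugate to the dark vector potential is $\boldsymbol\Pi=\chi\mathbf E-\mathbf E_D$. Up to a c-number, the dark Hamiltonian is

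$$H[f]=\tfrac12\|O-f\|^2+H_{\rm matter},\qquad O=(\mathbf B_D,\boldsymbol\Pi),\qquad f=(f_B,f_E)=\chi F. \tag{3.2}$$

To define it non-perturbatively we use the Villain Hamiltonian formulation [14], which accommodates electric and magnetic matter together [15]. Take a finite periodic cubic lattice of spacing $a$, with lattice exterior derivative $d$. A configuration consists of real numbers $A_\ell$ on links and integers $n_p$ on plaquettes. We identify $(A,n)$ with $(A+2\pi j,\,n-dj)$ for every integer link field $j$. The configurations form a locally compact abelian group $\mathcal G$. On $L^2(\mathcal G)$ define

$$B_{D,p}=\frac{g_D}{a^2}\Big(\frac{dA}{2\pi}+n\Big)_p,\qquad \Pi_\ell=-\frac{2\pi i}{g_Da^2}\frac{\partial}{\partial A_\ell}. \tag{3.3}$$

The electric charge $Q_x$ at a site is the lattice divergence of $-i\partial/\partial A$. The monopole number in a cube is $\tilde Q_c=(dn)_c$. The operator $S_p=e^{i\tilde A_p}$ raises $n_p$ by one, which moves a monopole across $p$.

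Let the Higgs field and the monopole be complex scalars, the latter as in [10]. The two Gauss laws remove their phases. Denoting all their moduli by $r$, we have $H[f]=K+U[f_B]+V[f_E]$, with

$$\begin{aligned}U[f_B]&=\tfrac12\|\mathbf B_D-f_B\|^2+\sum_c\tilde\alpha_c\tilde Q_c^2+\sum_\ell\kappa_\ell(1-\cos A_\ell),\\ V[f_E]&=\tfrac12\|\boldsymbol\Pi-f_E\|^2+\sum_x\alpha_xQ_x^2+\sum_p\tilde\kappa_p(1-\cos\tilde A_p).\end{aligned} \tag{3.4}$$

Lattice norms carry the weight $a^3$. The operator $K\ge0$ is the radial Schrödinger operator for the moduli. Its potential, which contains the masses and self-couplings, is arbitrary provided it grows at least quadratically.

The coefficients $\alpha,\tilde\alpha,\kappa,\tilde\kappa$ are non-negative functions of $r$. For example, in lattice units the Higgs field gives $\alpha_x=1/2r_x^2$ and $\kappa_{xy}=r_xr_y$. Freezing its modulus gives a pure dark photon mass term.

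The operator $e^{-\beta H[f]}$ is trace class for every $\beta>0$. Indeed, $H[f]\ge K+\frac12\|O-f\|^2$, the two terms act on different variables, and each is a Laplacian plus a confining potential.

We define $f$ on the lattice by averaging $\chi F$ over a cube of side $a$ centred on each plaquette or link. The Cauchy–Schwarz inequality gives

$$\|f\|\le\chi\|F\|,\qquad \|\dot f\|\le\chi\|\dot F\|, \tag{3.5}$$

with continuum norms on the right.

This model contains the process considered in [5,10]. Separating a pair by a distance $l$ along a uniform field raises $n$ on $l/a$ plaquettes. The term $-(f,O)$ then changes by $-\chi g_DBl$, whatever $A$ does, because $dA$ sums to zero. Hence

$$\xi g=\chi g_D \tag{3.6}$$

holds exactly, with $\chi$ and $g_D$ taken at the cutoff.

### 3.2 A diamagnetic inequality with dynamical monopoles

Let $Z[f_B,f_E]={\rm Tr}\,e^{-\beta H[f]}$. We show that, for all real $f$ and all $\beta>0$,

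$$Z[f_B,f_E]\le Z[f_B,0]\le Z[0,0]. \tag{3.7}$$

The method is that of Simon [16] and of Brydges, Fröhlich and Seiler [17]. We apply it twice, once in each duality frame.

The operators $e^{is\Pi_\ell}$, $e^{isQ_x}$ and $S_p$ are translations of $\mathcal G$. For $k\ge0$, the function $e^{-kX^2}$ is a Gaussian average of $e^{isX}$. Also

$$e^{-k(1-\cos X)}=\sum_{j\in\mathbb Z}e^{-k}I_j(k)\,e^{ijX},\qquad I_j(k)\ge0.$$

At fixed $r$, therefore, $e^{-\tau V[f_E]}$ is an average of translations with positive weights, in which $f_E$ only supplies a phase to each term. It follows that, pointwise,

$$\big|e^{-\tau V[f_E]}\psi\big|\le e^{-\tau V[0]}|\psi|.$$

The operators $e^{-\tau U[f_B]}$ and $e^{-\tau K}$ preserve positivity. The Trotter product formula holds for densely defined form sums of non-negative operators [18]. Adding first $U$ and then $K$ gives

$$\big|e^{-tH[f_B,f_E]}\psi\big|\le e^{-tH[f_B,0]}|\psi|. \tag{3.8}$$

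Such domination orders the moduli of the integral kernels, and hence the Hilbert–Schmidt norms [19]. At $t=\beta/2$ this is the first inequality in (3.7).

Now Fourier transform on $\mathcal G$. The operator $V[0]$ becomes multiplication by a real function. The operators $e^{isB_{D,p}}$, $e^{is\tilde Q_c}$ and $e^{iA_\ell}$ are characters of $\mathcal G$, so they become translations of the dual group. The argument repeats with $U$ and $V$ exchanged, and gives the second inequality.

Equation (3.4) assigns the Higgs field the minimal charge $2\pi/g_D$. For the charge $e_D=4\pi/g_D$ used in [5,10], replace $\cos A_\ell$ by $\cos2A_\ell$ and restrict to even $Q_x$. The corresponding projector commutes with $H$ and preserves positivity in both frames, so the proof is unchanged.

The second inequality also holds for two degenerate flavours of Dirac monopoles. Give them charges $\pm1$ and complex-conjugate hopping matrices $h(\tilde A)$ and $h(\tilde A)^*$. Then $H=H_1+\hat h$, where $H_1$ is the bosonic Hamiltonian with $\tilde\alpha=\tilde\kappa=0$ and the fermion term $\hat h$ is bounded. The Gauss law is $\tilde Q_c=\hat N_c^+-\hat N_c^-$, and we impose it by an integral over phases $\lambda_c$.

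The Trotter formula converges in trace norm when one factor is a trace-class semigroup [20]. In the Fourier frame, $Z[f_B,0]$ is thus the limit as $J\to\infty$ of

$$\int d\lambda\,dy_1\cdots dy_J\;k_f(y_1^\lambda,y_2)\,k_f(y_2,y_3)\cdots k_f(y_J,y_1)\,|w(\lambda,y)|^2.$$

Here $k_f$ is the kernel of $e^{-\beta H_1/J}$, $y^\lambda$ is the dual gauge transform of $y$, and $w$ is the Fock-space trace for one flavour. The other flavour contributes $w^*$. We have just shown that $|k_f|\le k_0$, so $Z[f_B,0]\le Z[0,0]$. Everything below therefore applies to these fermions when the background is purely magnetic, with $O=\mathbf B_D$.

### 3.3 The energy that a field can lose

Fix a temperature $T=1/\beta\ge0$. For any finite-energy state $\rho$, with entropy $S(\rho)$, define

$$\bar O={\rm Tr}\,\rho O,\qquad \Delta={\rm Tr}\,\rho H[f]-TS(\rho)+T\ln Z[0,0].$$

At $T=0$ the last term means minus the ground-state energy of $H[0]$.

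The Gibbs variational principle and (3.7) give $\Delta\ge0$ for every state and every background. Apply this to the same state in the trial background $f'=\bar O$. By (3.2),

$${\rm Tr}\,\rho H[f']={\rm Tr}\,\rho H[f]-\tfrac12\|\bar O-f\|^2,$$

and so

$$\tfrac12\|\bar O-f\|^2\le\Delta. \tag{3.9}$$

Positivity of $H_{\rm matter}$ alone would give this only with a zero-point energy of order volume$/a^4$ added on the right. Inequality (3.7) removes that term. In particular, $\bar O=0$ in the equilibrium state of $H[0]$.

Let $f(t)$ be continuously differentiable. Unitary evolution conserves entropy and changes the energy at the rate ${\rm Tr}\,\rho\,\partial_tH=(\dot f,f-\bar O)$. Contact with a bath at temperature $T$ cannot raise the free energy. Hence

$$\Delta(t)\le\Delta(0)+U_{\rm th}+\int_0^t(\dot f,f-\bar O)\,dt', \tag{3.10}$$

with $U_{\rm th}=0$ in both cases. For a bath whose temperature varies in space or time, take $T=0$ as the reference. Then (3.10) is the first law, with $U_{\rm th}$ an upper bound on the net heat supplied up to any time.

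Put $X=\bar O-f$ and

$$Y(t)^2=2\Delta(0)+2U_{\rm th}+2\int_0^t\|\dot f\|\,\|X\|\,dt'.$$

Equations (3.9) and (3.10) give $\|X\|\le Y$. Thus $Y\dot Y\le\|\dot f\|Y$, and integrating yields

$$\|\bar O(t)\|\le\|f(t)\|+Y(t)\le\|f(t)\|+Y(0)+\int_0^t\|\dot f\|\,dt'. \tag{3.11}$$

Now take $U_{\rm th}=0$ and start from the equilibrium state of $H[0]$. This is the undisturbed state for which the rates in [5,10] are computed. Then $Y(0)=\|f(0)\|$.

The energy delivered to the dark sector and its bath is $\mathcal E(t)=\int_0^t(f,\dot{\bar O})\,dt'$. This is the quantity that [5,10] estimate as $\xi gBl$ per pair. Integration by parts, using $\bar O(0)=0$, gives

$$\mathcal E=(f,X)+\tfrac12\|f\|^2+\tfrac12\|f(0)\|^2-\int_0^t(\dot f,X)\,dt'\le\tfrac12(\|f\|+Y)^2.$$

Combining this with (3.5) and (3.11), we obtain

$$\boxed{\ \|\bar O(t)\|\le\chi\Lambda,\qquad \mathcal E(t)\le\tfrac12\chi^2\Lambda^2,\qquad \Lambda=\|F(0)\|+\|F(t)\|+\int_0^t\|\dot F\|\,dt'.\ } \tag{3.12}$$

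No mass, dark coupling, temperature, lattice spacing or volume appears. The history $F(t)$ is arbitrary, so it may be the actual solution of the coupled star and dark-sector equations.

For a static magnetic field, (3.12) gives

$$\mathcal E(t)\le4\chi^2E_B\qquad\text{for all }t. \tag{3.13}$$

The constant in the underlying lattice bound $\mathcal E\le2\|f\|^2$ is optimal. If $\kappa=\tilde\kappa=0$ and $f_B$ is a normal mode of frequency $\omega$, then $\bar{\mathbf B}_D=f_B(1-\cos\omega t)$, which attains it.

A simple picture, not used in the proof, explains the result. The force on a monopole is $g_D(\chi\mathbf B-\mathbf B_D)$. Initially the Meissner effect sets $\mathbf B_D=0$ in the bulk, and the force is $\xi g\mathbf B$. Each expelled pair leaves a tube of flux $g_D$, and the mean force vanishes once the tube density reaches $\chi B/g_D$.

For $B=10^{16}$ G, $R=10$ km, $\xi=10^{-19}$ and $g_D=g$, this takes about $4\times10^{15}$ tubes. At $m=20$ meV the uncorrected zero-temperature rate would produce about $5\times10^{38}$ pairs, and draw $6\times10^{34}$ erg, every second. Equation (3.13) allows $10^{12}$ erg in total.

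## 4 Limits on the gravitational wave imprint

A rotating field can keep doing work on the dark sector, so (3.13) is not yet enough. Ref. [10] obtains its monopole term from energy conservation. We do the same, using the exact exchange of energy.

The magnetic energy, including the mixing term, is $E_B-\chi(\mathbf B,\bar{\mathbf B}_D)$. Equation (2.1) gives

$$\frac{d}{dt}\Big[E_B-\chi(\mathbf B,\bar{\mathbf B}_D)+\mathcal E\Big]=(\mathbf B-\chi\bar{\mathbf B}_D,\dot{\mathbf B})=2E_B(1-\mu)\frac{\dot B}{B}-\Omega\mathcal N,$$

where

$$\mu=\frac{\chi(\mathbf B,\bar{\mathbf B}_D)}{\|\mathbf B\|^2},\qquad \mathcal N=\chi(\partial_\phi\mathbf B,\bar{\mathbf B}_D). \tag{4.1}$$

The quantity $\mathcal N$ is the dark torque on the star. The term in $\dot B$ balances the Ohmic and Hall losses $2\gamma E_B$. The evolution equations become

$$\dot B=-(1+\delta)\gamma(B)B,\qquad \dot\Omega=-c_1B^2\Omega^3-c_2B^4\Omega^5+\mathcal N/I, \tag{4.2}$$

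with $1+\delta=(1-\mu)^{-1}$. If the losses are instead scaled with the squared conduction current, by $(1-\mu)^2$, then $1+\delta=1-\mu$. We use only that $|\delta|\le2|\mu|$ for $|\mu|\le\frac14$, which covers both choices.

While $B$ decreases and $\Omega>0$, we have $\int_0^t\|\dot{\mathbf B}\|\,dt'\le\|\mathbf B(0)\|(1-B/B_0+\phi)$, where $\phi(0)=0$. Equation (3.11) then gives

$$\|\bar{\mathbf B}_D\|\le\chi\|\mathbf B(0)\|(\Theta+\phi),\qquad \Theta=1+\sqrt{\frac{\Delta(0)+U_{\rm th}}{\chi^2E_0}}. \tag{4.3}$$

For the equilibrium start we may take $\Theta=2$.

Fix a time $t_*$ and define, from the monopole-free solution alone,

$$\mu_*=\chi^2\big[\Theta+\hat\phi(t_*)\big]\frac{B_0}{\hat B(t_*)},\qquad \eta=\frac{3\mu_*}{[\hat\Omega(t_*)R]^3}. \tag{4.4}$$

Suppose that $\eta\le10^{-2}$, $\gamma_0t_*\le1$ and $\hat\Omega(t_*)R\le0.1$. Our main result is that every solution of (4.2) with the same initial data obeys, for $0\le t\le t_*$,

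$$\boxed{\ \Big|\ln\frac{B}{\hat B}\Big|\le2.1\,\gamma_0t_*\mu_*,\qquad \Big|\ln\frac{h_0}{\hat h_0}\Big|\le\tfrac54\eta,\qquad |2\phi-2\hat\phi|\le\tfrac54\eta\,\hat\phi.\ } \tag{4.5}$$

To prove this, consider the largest initial interval within $[0,t_*]$ on which

$$|\ln(B/\hat B)|\le\sigma,\qquad |\ln(\Omega/\hat\Omega)|\le\sigma,\qquad |\mu|\le\tfrac14,\qquad \sigma=0.02. \tag{4.6}$$

On it $B$ decreases and $\phi\le e^\sigma\hat\phi$. Equations (4.1), (4.3) and (2.4) give

$$|\mu|\le e^{2\sigma}\mu_*,\qquad |\mathcal N|\le2e^{2\sigma}\mu_*E_B,\qquad \frac{|\mathcal N|}{\mathcal N_{\rm dip}}\le e^{5\sigma}\eta\le1.11\,\eta.$$

The first equation of (4.2) is a reparametrisation of time, $B(t)=\hat B\big(t+\int_0^t\delta\,dt'\big)$. Since $|d\ln\hat B/dt|\le\gamma_0$ and $|\delta|\le2.1\mu_*$, the first bound in (4.5) follows. The hypotheses imply $\mu_*\le\eta/3000$, so this bound is at most $7\times10^{-4}\eta$.

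For the spin, set $z=\Omega^{-2}$. Then

$$\dot z=2c_1B^2\Big(1-\frac{\mathcal N}{\mathcal N_{\rm dip}}\Big)+\frac{2c_2B^4}{z}.$$

Let $L=e^{1.2\eta}$. We have $-\ln(1-1.11\eta)+1.4\times10^{-3}\eta<1.2\eta$. Hence $B^2(1-\mathcal N/\mathcal N_{\rm dip})$ lies between $L^{-1}\hat B^2$ and $L\hat B^2$, and $B^4$ lies between $L^{-2}\hat B^4$ and $L^2\hat B^4$.

The functions $z_\pm=L^{\pm1}\hat z$ solve

$$\dot z_\pm=2c_1L^{\pm1}\hat B^2+\frac{2c_2L^{\pm2}\hat B^4}{z_\pm},$$

and they bracket $z$ initially. The comparison principle for scalar differential equations gives $z_-\le z\le z_+$. That is,

$$|\ln(\Omega/\hat\Omega)|\le0.6\,\eta.$$

All three inequalities in (4.6) thus hold strictly, and by continuity the interval extends to $t_*$. Equation (2.2) bounds the amplitude shift by $1.2\eta+1.4\times10^{-3}\eta$. Integrating the spin bounds the phase shift by $2(e^{0.6\eta}-1)\hat\phi$. This proves (4.5).

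We now insert the benchmark of [10]: $B_0=10^{16}$ G, an initial period of 30 ms, $\tau_{\rm ohm}=10^6$ yr and $\tau_{\rm hall}=10^4$ yr. With $M=1.4M_\odot$ and $R=10$ km, $c_1B_0^2=5.55\times10^{-10}$ s. For ellipticities up to $10^{-2}$, the GW torque is below $2\times10^{-4}\mathcal N_{\rm dip}$. Equation (2.3) then implies

$$2c_1\hat B(t)^2\,t\le\hat\Omega(t)^{-2}\le\Omega(0)^{-2}+2.0004\,c_1B_0^2\,t,\qquad \hat\phi(t)\le\sqrt{\frac{2t}{c_1\hat B(t)^2}}.$$

At $t_*=100$ yr we have $\hat B\ge0.989B_0$, $\hat\Omega R\ge1.78\times10^{-5}$ and $\hat\phi\le3.42\times10^9$. So $\eta\le1.9\times10^{24}\chi^2$, and throughout the century

$$|\ln(B/\hat B)|\le7.4\times10^7\chi^2,\qquad |\ln(h_0/\hat h_0)|\le2.4\times10^{24}\chi^2. \tag{4.7}$$

For the phase, the relevant interval is the time spent above a GW frequency of 10 Hz, the lower edge of the band considered in [10]. For any initial spin, this lasts under 11 days. At its end $\hat\phi\le5.9\times10^7$ and $(\hat\Omega R)^3\ge1.15\times10^{-9}$, so

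$$|2\phi-2\hat\phi|\le1.2\times10^{25}\chi^2\ \text{rad}. \tag{4.8}$$

The table evaluates these bounds. Its first two rows use the charge of [10] and span $1\le g_D\le g$, or $e\le e_D\le4\pi$. The last row is of the order of the stellar-cooling limit on a light dark Higgs field, as quoted in [9].

| Case | $\chi$ | Field shift, 100 yr | Amplitude shift, 100 yr | In-band phase shift (rad) |
|---|---|---|---|---|
| $\xi=10^{-19}$, $g_D=g$ | $10^{-19}$ | $7.4\times10^{-31}$ | $2.4\times10^{-14}$ | $1.2\times10^{-13}$ |
| $\xi=10^{-19}$, $g_D=1$ | $4.2\times10^{-18}$ | $1.4\times10^{-27}$ | $4.3\times10^{-11}$ | $2.2\times10^{-10}$ |
| Any $\xi$ | $10^{-14}$ | $7.4\times10^{-21}$ | $2.4\times10^{-4}$ | $1.2\times10^{-3}$ |

These are upper bounds for every monopole mass, dark photon mass and fixed temperature. They exclude the large amplitude departures found in [10].

The conjectured abrupt features require a cooling star, which (4.3) also covers. Initial excitation and subsequent heating add at most

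$$5.4\times10^{14}\,\chi\sqrt{[\Delta(0)+U_{\rm th}]/E_0}$$

to the century-long value of $\eta$. Suppose the dark sector were handed as much energy in this way as the star's entire magnetic energy. The amplitude shift would still be below $7\times10^{-5}$ in the first row and $3\times10^{-3}$ in the second. The bounds hold at every instant and for every value of $\xi gB/m^2$, so any feature at $T_C$ lies inside them.

Finally, consider the limit of [5]. The static field assumed there loses at most a fraction $4\chi^2$ of its energy, however long it is maintained. Allow it instead to rotate through $10^{12}$ rad, which corresponds to $10^4$ yr at a period of 2 s. Equation (3.12) then gives $\mathcal E\lesssim10^{24}\chi^2E_B$.

For $g_D=g$ and $\xi=10^{-14}$, the loss is at most about $10^{-4}E_B$. A charge four orders of magnitude above the quoted limit is therefore compatible with the survival of the field.

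## 5 Summary and conclusions

A kinetically mixed dark sector responds to a star as a magnetisable medium of very limited capacity. We have bounded that response non-perturbatively in (3.12), with pair production, flux tubes, symmetry restoration and thermal effects all included. In the stellar model of [10], this gives the limits (4.5) on the field, the amplitude and the phase. At the charges proposed there, MMMs leave no appreciable imprint. For the dark sectors treated here, the magnetar limit of [5] does not follow from field survival.

The results have the following restrictions.

- The visible field is classical and responds to the mean dark field. The dark sector is cut off. Our bounds are uniform in the cutoff, but we do not claim that a continuum limit exists.
- Dark electric matter is scalar. The monopoles are scalars or, in magnetic backgrounds, a degenerate pair of Dirac fermions. Other spectra need a separate proof of (3.7).
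- Section 4 keeps the simplifications of [10]: a near-zone magnetic field of fixed shape, and an ellipticity determined by $B$. It omits the dark sector's direct effect on the stellar shape and its own gravity. Equation (3.12) does not rely on this stellar model.
- The controlling parameter is $\chi$, not $\xi$. The century-long bound requires $\chi\le7\times10^{-14}$. At $\xi=10^{-19}$ this fails only for $g_D\lesssim6\times10^{-5}$.
- Ordinary monopoles, which source the visible field itself, are not constrained by this argument.

The factor $\hat\phi$ in (4.4) allows the dark sector to absorb energy coherently on every turn of the star. A realistic tangle of flux tubes probably absorbs much less, and computing its actual drag is a natural next step.
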